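\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

\title[$N$-body scattering with fluctuating interactions]{On asymptotic completeness for $N$-body Schr\"odinger equations with randomly fluctuating interactions}
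\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure asymptotic completeness for any number of quantum particles in $\R^d$, $d\geq 3$, with pair potentials which are $O(|x|^{-2-\epsilon})$ and are perturbed by a noise white in time. No smallness and no time decay are assumed, and one Brownian motion is enough. Only the free channel survives.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of main results}
The subject of this article is the scattering theory of $N$ quantum particles in $\R^d$ whose interactions fluctuate in time,
\begin{equation}\label{eq:main}
i\,du=(H_0+V)u\,dt+\sum_{k=1}^{\ell}\sigma_k u\circ dB^k_t,\qquad u(0)=\psi\in L^2(\R^{dN}).
\end{equation}
Here $H_0=-\sum_{j=1}^N(2m_j)^{-1}\Delta_{x_j}$ with $m_j>0$, the $B^k$ are independent real Brownian motions, and $\circ$ is the Stratonovich product. Both the potential and the noise are sums over pairs,
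\[
V=\sum_{a=(i,j)}V_a(x_i-x_j),\qquad \sigma_k=\sum_{a=(i,j)}\sigma_{k,a}(x_i-x_j),\qquad 0\leq i<j\leq N.
\]
We set $x_0=0$, so the pairs $(0,j)$ describe an external field, which may be absent. A pair $a$ is called \emph{active} if $\sigma_{k,a}\not\equiv0$ for some $k$. We assume:
\begin{itemize}
\item[(A1)] $V_a\in C(\R^d)$ and $\sigma_{k,a}\in C^1(\R^d)$ are real, and for some $\mu>1$,
\[
|V_a(y)|\lesssim\langle y\rangle^{-2\mu},\qquad |\sigma_{k,a}(y)|+|\nabla\sigma_{k,a}(y)|\lesssim\langle y\rangle^{-\mu}.
\]
\item[(A2)] Every pair with $V_a\not\equiv0$ is active.
\end{itemize}
The basic example is a system with one noisy coupling constant,
\begin{equation}\label{eq:example}
H(t)=H_0+(g+\varepsilon\dot B_t)\sum_{1\leq i<j\leq N}v(x_i-x_j),\qquad g\in\R,\quad\varepsilon\neq0,
\end{equation}
with $v$ real and Schwartz.

If $g$ and $\varepsilon$ are both small, \eqref{eq:example} is a perturbation of the free equation. If $\varepsilon=0$, the energy is conserved and the classical $N$-body theory applies. In the remaining cases, clusters can form and break up, and each collision can add energy to the system. The problem is whether this process comes to an end. We show that it always does.

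Write $u(t)=U(t)\psi$ for the solution of \eqref{eq:main}, and $H=H_0+V$.

\begin{theorem}\label{thm:main}
Let $d\geq3$ and $N\geq1$, and assume \textup{(A1)} and \textup{(A2)}. For every $s>1$ and every active pair $(i,j)$,
\begin{equation}\label{eq:bound}
\E\int_0^\infty\|\langle x_i-x_j\rangle^{-s}U(t)\psi\|_{L^2}^2\,dt\lesssim\|\psi\|_{L^2}^2.
\end{equation}
Almost surely, the strong limits
\begin{equation}\label{eq:wave}
\Omega=\lim_{t\to\infty}e^{itH_0}U(t),\qquad \Omega^*=\lim_{t\to\infty}U(t)^*e^{-itH_0}
\end{equation}
exist and are unitary on $L^2(\R^{dN})$. Moreover, for $\psi\in H^1$ and all $t\geq0$,
\begin{equation}\label{eq:energy}
0\leq\E\langle u(t),Hu(t)\rangle-\langle\psi,H\psi\rangle\lesssim\|\psi\|_{L^2}^2.
\end{equation}
\end{theorem}

Thus every solution is asymptotic to a free $N$-particle wave, and every free wave occurs. Nothing is assumed about eigenvalues, thresholds or resonances of $H$ or of its subsystems. The noise may be very strong. It may also be very weak and act on each pair only in a small ball of relative positions, and all bound clusters still dissolve. Assumption (A2) cannot be omitted, since an isolated pair without noise may stay bound.

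The averaged state $\varrho(t)=\E\,U(t)\varrho_0U(t)^*$ solves the Lindblad equation
\begin{equation}\label{eq:lindblad}
\partial_t\varrho=-i[H,\varrho]-\frac12\sum_k[\sigma_k,[\sigma_k,\varrho]].
\end{equation}
By \eqref{eq:wave} and dominated convergence, we obtain the following.

\begin{corollary}\label{cor:lindblad}
Under the same assumptions, for every trace class $\varrho_0$, the operator $e^{itH_0}\varrho(t)e^{-itH_0}$ converges in trace norm to $\E\,\Omega\varrho_0\Omega^*$ as $t\to\infty$.
\end{corollary}

The restrictions $d\geq3$ and $\mu>1$ come from Lemma \ref{lem:free}. We do not reach the full short range class $V_a=O(|y|^{-1-\epsilon})$. The proof is by compactness and gives no value for the constant in \eqref{eq:bound}.

\subsection{Background}
Consider first potentials which do not depend on time. Asymptotic completeness for all $N$ was proved by Sigal and Soffer \cite{SS} in the short range case, with later proofs by Graf \cite{Graf} and Yafaev \cite{Yaf}, and by Derezi\'nski \cite{Der} in the long range case. These proofs localize the state in energy, which bounds the velocities and avoids the thresholds.

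That localization is lost when the interactions depend on time. For time periodic potentials, see Yajima \cite{Yaj} for two particles, Nakamura \cite{Nak} for three, and M\o ller and Skibsted \cite{MS} for the spectral theory with general $N$. The weak coupling argument of Iorio and O'Carroll \cite{IO} works for all $N$ and does not need conservation of energy, but it needs small potentials. We know of no earlier completeness theorem for arbitrary $N$ with large pair interactions of arbitrary sign whose time dependence does not die out. Theorem \ref{thm:main} does not address the periodic problem.

For potentials which are random in time, the closest result is that of Pillet \cite{Pil}, who proved completeness for one particle in a Markovian short range potential. See also Beceanu and Soffer \cite{BS}. For white noise and one particle, small noise was treated by Fan and Xu \cite{FX} and by Fan, Xu and Zhao \cite{FXZ}. Noise which decays in time was treated, for nonlinear equations, by Herr, R\"ockner and Zhang \cite{HRZ} and by Fan and Zhao \cite{FZ}. In these works the perturbation decays in all directions of the configuration space. This fails for three or more particles, even after the center of mass is removed.

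Scattering for Lindblad equations goes back to Davies \cite{D80}. Falconi, Faupin, Fr\"ohlich and Schubnel \cite{FFFS} obtained limits of the type in Corollary \ref{cor:lindblad} when a Kato smoothness constant of the coupling is small. Faupin and Fr\"ohlich \cite{FF} replaced smallness by spectral hypotheses, which include relative compactness of the coupling and absence of spectral singularities. Both papers allow non-self-adjoint couplings, which we do not. For \eqref{eq:lindblad}, Corollary \ref{cor:lindblad} needs none of these hypotheses.

Our starting point is the idea of Fan and Zhao \cite{FZ}, introduced for the mass critical stochastic NLS. They keep the It\^o correction inside the propagator, where it acts as a damping, and use the resulting loss of mass as an a priori space-time bound. The expansion in Subsection \ref{sub:warm} is the usual one from the theory of open systems \cite{D76}. Step 1 is a compactness and uniqueness argument of the kind used in control theory \cite{BLR}. The use of phases $e^{i\lambda\sigma_k}$ to create large momenta is familiar from bilinear control, see for example \cite{DN}.

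\subsection{Notations}
We give $X=\R^{dN}$ the scalar product $\sum m_jx_j\cdot y_j$ and take gradients in this metric, so $H_0=\frac12|p|^2$ with $p=-i\nabla$. For $a=(i,j)$, let $X_a=\{x_i=x_j\}$ and $X^a=X_a^\perp$. The projections of $x$ and $p$ on $X^a$ are $x^a$ and $p^a$. Functions of $x_i-x_j$ are regarded as functions of $x^a$. We write $\tau_yf=f(\cdot+y)$.

Let $\cA$ be the set of active pairs, which we may assume nonempty. From now on $a,b\in\cA$. It suffices to prove \eqref{eq:bound} for a fixed $s\in(1,\mu)$. Put
\[
w_a=\langle x^a\rangle^{-s},\quad w=\sum_aw_a,\qquad \chi_a=\langle x^a\rangle^{-\mu},\quad\chi=\sum_a\chi_a .
\]
With $\sigma=(\sigma_1,\dots,\sigma_\ell)$, we define
\[
\tV=V-\tfrac i2|\sigma|^2,\qquad D(t)=e^{-it(H_0+\tV)}\quad(t\geq0),\qquad\rho=|\sigma|\,|\nabla\sigma| .
\]
By (A1) and (A2), $|\tV|\lesssim\chi^2$ and $|\sigma|+|\nabla\sigma|\lesssim\chi\leq w$.

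Functions may take values in a separable Hilbert space $\cK$, and an operator $A$ on $L^2(X)$ then acts as $A\otimes1$. The norm of $L^2(X;\cK)$ is $\|\cdot\|$, and that of $L^2(I\times X;\cK)$ is $\|\cdot\|_I$. Constants in $\lesssim$ may depend on $s$ and on the coefficients of \eqref{eq:main}, but not on $\cK$ or on the time interval.

\section{Preliminary}
In It\^o form, \eqref{eq:main} reads $du=-i(H_0+\tV)u\,dt-i\sum_k\sigma_ku\,dB^k_t$. Since $\tV$ and $\sigma$ are bounded, there is a unique continuous adapted mild solution \cite[Chapter 7]{DZ}. It is given by
\begin{equation}\label{eq:chaos}
u=\sum_{n\geq0}u_n,\quad u_0=D(t)\psi,\quad u_{n+1}(t)=-i\sum_k\int_0^tD(t-r)\sigma_ku_n(r)\,dB^k_r .
\end{equation}
It\^o's formula for $\|e^{itH}u(t)\|^2$ shows that $\|u(t)\|=\|\psi\|$. Using a countable dense set of data, we obtain random linear isometries $U(t)$, strongly continuous in $t$. If $U(t,r)$ denotes the flow started at time $r$, then $U(t)=U(t,r)U(r)$ and $\E\,U(t,r)=D(t-r)$.

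\begin{lemma}\label{lem:unitary}
For each $t$, the operator $U(t)$ is almost surely unitary.
\end{lemma}
\begin{proof}
The operators $D(r)$ and $\sigma_k$ are symmetric for the bilinear pairing $\int fg$. The pairing of $u_n(t)$ with a fixed function is a sum of multiple Wiener integrals with deterministic kernels. Reflecting time in these kernels shows that the transpose of $U(t)$ is the flow driven by the Brownian motions $B^k_t-B^k_{t-r}$, $0\leq r\leq t$. So the transpose is an isometry too.
\end{proof}

Next we turn to the free flow. Fix a smooth radial $\theta$ with $\one_{|\xi|\leq1}\leq\theta\leq\one_{|\xi|\leq2}$, and let $\theta^a_K=\theta(p^a/K)$ for $K\geq1$. This operator is an integral of the translations $\tau_{y/K}$, $y\in X^a$, against a fixed Schwartz function. Since $|w_b(x)/w_b(x+y)-1|\lesssim|y|\langle y\rangle^s$,
\begin{equation}\label{eq:comm}
\|w_b\theta_K^aw_b^{-1}-\theta_K^a\|\lesssim K^{-1}.
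\end{equation}
For $d\geq3$ and $s>1$, the smoothing estimates \cite{Kato,BK} bound $\langle y\rangle^{-s}e^{it\Delta}f$ and $\langle y\rangle^{-s}|\nabla|^{1/2}e^{it\Delta}f$ in $L^2(\R\times\R^d)$ by $C\|f\|_{L^2}$. Applied in the variable $x^a$, they give
\begin{equation}\label{eq:kato}
\|w_ae^{-itH_0}\psi\|_\R\lesssim\|\psi\|,\qquad\|w_a(1-\theta_K^a)e^{-itH_0}\psi\|_\R\lesssim K^{-1/2}\|\psi\| .
\end{equation}
For a small $\delta>0$, fixed in the next lemma, define
\[
\|u\|_{\cX(I)}=\sum_a\Big(\|w_au\|_I+\sup_{K\geq1}K^\delta\|w_a(1-\theta^a_K)u\|_I\Big).
\]
Apart from the gain in $K$, the following estimate and its proof are those of \cite{IO}.

\begin{lemma}\label{lem:free}
There is $\delta>0$ such that every mild solution of $(i\partial_t-H_0)u=wg$ on $I=[0,L]$ satisfies $\|u\|_{\cX(I)}\lesssim\|u(0)\|+\|g\|_I$.
\end{lemma}
\begin{proof}
The free part is covered by \eqref{eq:kato}. Let $(A,\alpha)$ be either $(w_a,1)$ or $(w_a(1-\theta_K^a),K^{-1/2})$. The Duhamel term is a convolution in time. By Plancherel's theorem, it is enough to show, for unit vectors $f,h$, that
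\begin{equation}\label{eq:io}
\int_0^\infty|\langle f,Ae^{-itH_0}w_bh\rangle|\,dt\lesssim\alpha^{2\delta}.
\end{equation}

Suppose that $a$ and $b$ have no index $i\geq1$ in common. Write $H_0=H'+H''$, where $H'$ is the kinetic energy of the particles in $a$. Then $Ae^{-itH_0}w_b=e^{-itH''}w_bAe^{-itH'}$. By Cauchy--Schwarz and \eqref{eq:kato}, the integral is $O(\alpha)$.

Otherwise, choose $2\leq q<d$ with $qs>d$, and put $\eta=d/q-1>0$. The dispersive estimate gives $\|f_1e^{it\Delta}f_2\|_{L^2\to L^2}\lesssim|t|^{-1-\eta}\|f_1\|_{L^q}\|f_2\|_{L^q}$ on $\R^d$. If $a=b$, use it in $x^a$. If $a\neq b$, use it in the variable of the common particle; the free flow of any other particle commutes with $w_a$ or with $w_b$. In both cases $\|w_ae^{-itH_0}w_b\|\lesssim|t|^{-1-\eta}$. By \eqref{eq:comm}, the same bound holds with $A$ in place of $w_a$. We use it for $t\geq1/\alpha$, and use \eqref{eq:kato} for $t\leq1/\alpha$. The integral in \eqref{eq:io} is then $O(\alpha^\eta+\alpha^{1/2})$.
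\end{proof}

We will use the unique continuation theorem \cite[Section 17.2]{Hor}: if $g\in H^2_{loc}$ satisfies $|\Delta g|\leq C|g|$ in a connected open set and vanishes on a ball, then $g=0$. Below, $B_R$ is the ball of radius $R$ about a fixed point of a Euclidean space.

\begin{lemma}\label{lem:uc}
Given $R,r_0,\Lambda,\epsilon>0$, there is $C$ such that
\[
\|g\|_{L^2(B_R)}\leq\epsilon\|g\|_{L^2(B_{R+1})}+C\|(\Delta+q)g\|_{L^2(B_{R+1})}+C\|g\|_{L^2(B')}
\]
for all $g\in L^2(B_{R+1})$, all complex functions $q$ with $|q|\leq\Lambda$, and all balls $B'\subset B_R$ of radius $r_0$.
\end{lemma}
\begin{proof}
If not, there are $g_n,q_n,B'_n$ such that $\|g_n\|_{L^2(B_R)}=1$, $g_n$ is bounded in $L^2(B_{R+1})$, and the last two norms tend to zero. Then $g_n$ is bounded in $H^2_{loc}(B_{R+1})$. Along a subsequence, $g_n\to g$ in $L^2_{loc}$, $q_n\to q$ weak-$*$, and the centers of $B_n'$ converge. The limit $g$ is nonzero, solves $(\Delta+q)g=0$ and vanishes on a ball. This is impossible.
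\end{proof}

Finally, we need a language for sequences of states in which some relative momenta tend to infinity. Fix a free ultrafilter on $\mathbb N$ and write $\Lim_j$ for the limit along it. Let $\HH=\HH(\cK)$ be the space of bounded sequences in $L^2(X;\cK)$, modulo those with $\Lim_j\|\phi_j\|=0$. This is the ultrapower of $L^2(X;\cK)$, see \cite{Hei}. It is a Hilbert space, in which the class $\phi=[\phi_j]$ has norm $\Lim_j\|\phi_j\|$. Bounded operators act on it term by term, and this action respects products, adjoints and positivity.

\begin{definition}
Let $S_a$ be the strong limit on $\HH$ of the increasing projections $\one_{|p^a|\leq K}$ as $K\to\infty$, and let $F_a=1-S_a$. We say that the pair $a$ is \emph{slow} on the range of $S_a$ and \emph{fast} on the range of $F_a$.

A bounded operator $A:L^2(X;\cK)\to L^2(X;\cK')$ is \emph{translation continuous} if $\|\tau_yA-A\tau_y\|\to0$ as $y\to0$.
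\end{definition}

The projections $S_a$, $a\in\cA$, commute with each other, and $\theta_K^a\to S_a$ strongly on $\HH$.

\begin{lemma}\label{lem:commute}
Translation continuous operators commute with $S_a$ and $F_a$. In particular, so does multiplication by a bounded uniformly continuous function.
\end{lemma}
\begin{proof}
Writing $\theta_K^a$ as an integral of translations, we get $\|\theta^a_KA-A\theta_K^a\|\to0$. Now pass to the strong limit.
\end{proof}

\section{Overview of the proof of Theorem \ref{thm:main}}
\subsection{Quick review}
The main point is \eqref{eq:bound}. Let $y_L^2=\E\|wu\|_{[0,L]}^2$. The Duhamel formula based on $e^{-itH_0}$, Lemma \ref{lem:free} and the It\^o isometry give
\[
y_L\lesssim\|\psi\|+\big(\|\tV/w^2\|_{L^\infty}+\|\sigma/w\|_{L^\infty}\big)y_L .
\]
This is the weak coupling argument, and it closes only for small coefficients. It makes no use of the noise, without which \eqref{eq:bound} is false in general.

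\subsection{Warm up}\label{sub:warm}
Following \cite{FZ}, we expand around the damped flow, as in \eqref{eq:chaos}. Whatever the size of $V$ and $\sigma$, this flow satisfies
\begin{equation}\label{eq:diss}
\|D(L)\psi\|^2+\|\sigma D(t)\psi\|_{[0,L]}^2=\|\psi\|^2 .
\end{equation}
Define
\[
T\psi=\big(\sigma_kD(t)\psi\big)_{1\leq k\leq\ell,\ t\geq0},\qquad E_L\psi=\big(D(t)\psi\big)_{0\leq t\leq L}.
\]
We absorb the variables $k$ and $t$ into the space of values. Thus $T$ maps $L^2(X;\cK)$ into $L^2(X;\cK')$ with $\cK'=L^2(\R_+;\cK^\ell)$, and it can be iterated. By the It\^o isometry and induction,
\begin{equation}\label{eq:powers}
\E\|\sigma u_n\|_{\R_+}^2=\|T^{n+1}\psi\|^2 .
\end{equation}
Identity \eqref{eq:diss} gives $\|T\|\leq1$. Equality holds, for instance, if $H_0+\tV$ has an eigenvalue in the lower half plane. So our aim is to show that some power of $T$ has norm less than one.

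The reason can be described informally. One may read $\|T^n\psi\|^2$ as the probability that the noise acts at least $n$ times. When it acts on a pair in contact, it can with some probability make that pair fast. Fast pairs hardly interact, and they stay fast. As there are finitely many pairs, the noise cannot be certain to act again and again. The three steps below turn this into a proof.

\subsection{Step 1: Space-time bound for the damped flow}
The identity \eqref{eq:diss} controls the solution only where $\sigma\neq0$. We first spread this control to the whole interaction region, uniformly in the energy.

\begin{lemma}\label{lem:step1}
Let $W=V$ or $W=\tV$. For every $\epsilon>0$ there is $C_\epsilon$ such that, if $u,f\in L^2(\R\times X;\cK)$ and $(i\partial_t-H_0-W)u=f$, then
\begin{equation}\label{eq:obs}
\|\chi u\|_\R\leq\epsilon\|u\|_{\cX(\R)}+C_\epsilon\big(\|\rho u\|_\R+\|wf\|_\R\big).
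\end{equation}
Furthermore, on $I=[0,L]$ and uniformly in $L$,
\begin{equation}\label{eq:undamped}
\|we^{-itH}\psi\|_I\lesssim\|\psi\|+\|\rho e^{-itH}\psi\|_I,
\end{equation}
and every mild solution of $(i\partial_t-H_0-\tV)u=wg$ satisfies
\begin{equation}\label{eq:damped}
\|u\|_{\cX(I)}\lesssim\|u(0)\|+\|g\|_I .
\end{equation}
\end{lemma}
This is proved in Section \ref{sec:step1}.

\subsection{Step 2: Trapped states with the largest number of fast pairs}
Suppose that all powers of $T$ have norm one. Then $\HH$ contains states whose norm is preserved by every $T^n$. Among them we select those which maximize the mean value of $\sum_aF_a$. This leads to a space with the following properties.

\begin{lemma}\label{lem:extremal}
Suppose $\|T^n\|=1$ for all $n$. Then one can assign to each infinite dimensional separable $\cK$ a closed subspace $\cM\neq\{0\}$ of $\HH(\cK)$ so that:
\begin{itemize}
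\item[(a)] $T$ is isometric on $\cM$. The operators $T$, $E_L$, $\sigma_k$, and all bounded operators $J:\cK\to\cK'$ acting on the values, map $\cM$ into the subspace $\cM$ of their target space.
\item[(b)] $w_aF_a\phi=0$ for all $\phi\in\cM$ and $a\in\cA$.
\item[(c)] There are numbers $\delta_K\to0$ such that $\|\one_{|p^a|>K}S_a\phi\|\leq\delta_K\|\phi\|$ for all $\phi\in\cM$ and $a\in\cA$.
\end{itemize}
\end{lemma}

By (a), $\cM$ is invariant under $e^{i\lambda\sigma_k}$, which shifts the momentum by $\lambda\nabla\sigma_k$. But (c) is uniform on $\cM$. Letting $\lambda\to\infty$, we will deduce:

\begin{lemma}\label{lem:kick}
Every $\phi\in\cM$ satisfies $|\nabla\sigma|\phi=0$.
\end{lemma}
Both lemmas are proved in Section \ref{sec:step2}.

\subsection{Step 3: Geometric decay of the expansion}
By Lemma \ref{lem:kick}, the states in $\cM$ never visit the region where $\rho\neq0$. Step 1 then forces them to leave the interaction region, so $T$ cannot be isometric on $\cM$. This gives:

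\begin{lemma}\label{lem:gap}
There is $n_0$ such that $\|T^{n_0}\|<1$.
\end{lemma}
Section \ref{sec:step3} contains its proof and the derivation of Theorem \ref{thm:main}.

\section{Proof of Lemma \ref{lem:step1}}\label{sec:step1}
For $\cB\subset\cA$, let $W^\cB$ and $\rho^\cB$ be defined like $W$ and $\rho$, after deleting from $V$ and $\sigma$ all pairs outside $\cB$. These functions are bounded and uniformly continuous. They depend only on the projection of $x$ on $Y=\sum_{b\in\cB}X^b$, and
\begin{equation}\label{eq:delete}
|W-W^\cB|+|\rho-\rho^\cB|\lesssim\sum_{b\notin\cB}w_b .
\end{equation}

\subsection{Subsystems at bounded energy}
\begin{lemma}\label{lem:bounded}
Let $a\in\cB$. Given $R,\Lambda,\epsilon>0$, there is $C$ such that for $|z|\leq\Lambda$ and $g\in L^2(Y;\cK)$,
\[
\|\one_{|x^a|\leq R}\,g\|\leq\epsilon\|w_ag\|+C\|w_a(z+\tfrac12\Delta_Y-W^\cB)g\|+C\|w_a\rho^\cB g\|,
\]
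where all norms are taken in $L^2(Y;\cK)$.
\end{lemma}
\begin{proof}
Since $a$ is active, some $\sigma_{k,a}^2$ is not constant. Hence $c_0=\rho^{\{a\}}(y_0)>0$ for some $y_0\in X^a$. Choose $R_1$ so that $|\rho^\cB-\rho^{\{a\}}|\leq c_0/2$ at points where $|x^b|>R_1$ for all $b\neq a$. The space $X_a$ is not contained in any other $X_b$, so there is $e\in X_a$ with $|e^b|>2R_1$ for all $b\neq a$.

Let $x\in X_a$, and consider the points $x+y_0+ne$, $0\leq n\leq|\cA|$. For each $b\neq a$, at most one of them is within distance $R_1$ of $X_b$. So $\rho^\cB\geq c_0/2$ at one of these points. By uniform continuity, there are $R_0,r_0>0$ such that every ball in $Y$ of radius $R_0$ with center in $X_a\cap Y$ contains a ball of radius $r_0$ on which $\rho^\cB\geq c_0/4$.

Take a lattice in $X_a\cap Y$ which comes within distance $1$ of every point of that space. The balls of radius $R+R_0+1$ about the lattice points cover $\{x\in Y:|x^a|\leq R\}$. The balls of radius $R+R_0+2$ have bounded overlap, and $w_a$ is bounded below on their union. Apply Lemma \ref{lem:uc}, with a smaller $\epsilon$, on each ball and to each component of $g$. Then square and sum.
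\end{proof}

\subsection{Removing the fast pairs}
We now prove \eqref{eq:obs}. We may take $\cK=\ell^2$. If \eqref{eq:obs} fails for some $\epsilon$, there are $u_j,f_j$ with
\begin{equation}\label{eq:bad}
\|\chi u_j\|_\R=1,\qquad\|u_j\|_{\cX(\R)}\leq1/\epsilon,\qquad\|\rho u_j\|_\R+\|wf_j\|_\R\to0 .
\end{equation}
Put $\Phi^b=[w_bu_j]\in\HH(L^2(\R;\cK))$. The bound in $\cX$ and \eqref{eq:comm} give $F_b\Phi^b=0$. Fix $a$ and write $\Phi=\Phi^a$. By Lemma \ref{lem:commute} and \eqref{eq:bad},
\begin{equation}\label{eq:Phi}
F_a\Phi=0,\qquad w_bF_b\Phi=w_aF_b\Phi^b=0\quad(b\in\cA),\qquad\rho\Phi=0 .
\end{equation}
We claim that $\one_{|x^a|\leq R}\Phi=0$ for every $R$. Since $\chi_a/w_a\to0$ as $|x^a|\to\infty$, this implies $\Lim_j\|\chi_au_j\|_\R=0$ for every $a$, contrary to \eqref{eq:bad}.

The projections
\[
\Pi=\prod_{b\in\cB}S_b\prod_{b\notin\cB}F_b,\qquad\cB\subset\cA,
\]
add up to the identity, and $\Pi\Phi=0$ unless $a\in\cB$. So we fix $\cB\ni a$ and prove the claim for $\Pi\Phi$. Let
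\[
\Pi_K=\prod_{b\in\cB}\theta_K^b\prod_{b\notin\cB}(1-\theta_K^b),\qquad v_j=\Pi_Ku_j,
\]
and
\[
e_j=(i\partial_t-H_0-W^\cB)v_j=\Pi_K(Wu_j+f_j)-W^\cB v_j .
\]
As $K\to\infty$, \eqref{eq:comm} shows that $w_a\Pi_Kw_a^{-1}\to\Pi$ strongly on $\HH$. By \eqref{eq:Phi}, $w_b\Pi\Phi=0$ for $b\notin\cB$. Together with \eqref{eq:delete} and Lemma \ref{lem:commute}, this gives, as $K\to\infty$,
\begin{equation}\label{eq:limits}
\begin{aligned}
&[w_av_j]\to\Pi\Phi,\\
&[w_ae_j]\to(W-W^\cB)\Pi\Phi=0,\\
&[w_a\rho^\cB v_j]\to\rho^\cB\Pi\Phi=\Pi\rho\Phi=0 .
\end{aligned}
\end{equation}

Split $p=p^Y+p^\perp$ according to $X=Y\oplus Y^\perp$, and let $M=i\partial_t-\frac12|p^\perp|^2$. Then
\begin{equation}\label{eq:M}
e_j=(M+\tfrac12\Delta_Y-W^\cB)v_j .
\end{equation}
After a Fourier transform in $\R\times Y^\perp$, the operator $M$ becomes a real parameter. Apply Lemma \ref{lem:bounded}, with an arbitrary $\epsilon'>0$, where $|M|\leq\Lambda$. Use Plancherel's theorem, take $\Lim_j$, and then let $K\to\infty$. By \eqref{eq:limits},
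\[
\|\one_{|x^a|\leq R}\one_{|M|\leq\Lambda}\Pi\Phi\|\leq\epsilon'\|\Pi\Phi\| .
\]
Hence the left side is zero for every $\Lambda$.

It remains to show that $\one_{|M|>\Lambda}\Pi\Phi\to0$ as $\Lambda\to\infty$. The operator $\langle p^Y\rangle^{-2}w_a\Delta_Yw_a^{-1}$ is bounded. So \eqref{eq:M} gives
\[
\|M\langle p^Y\rangle^{-2}w_av_j\|_\R\lesssim\|w_av_j\|_\R+\|w_ae_j\|_\R .
\]
By \eqref{eq:limits}, for every $K'\geq1$,
\[
\|\one_{|M|>\Lambda}\Pi\Phi\|\lesssim\frac{K'^2}{\Lambda}\|\Pi\Phi\|+\|\one_{|p^Y|>K'}\Pi\Phi\| .
\]
The last term tends to zero as $K'\to\infty$, because $|p^Y|\lesssim\max_{b\in\cB}|p^b|$ and all pairs in $\cB$ are slow on the range of $\Pi$. This proves the claim, and hence \eqref{eq:obs}.

\subsection{Concluding the proof of Lemma \ref{lem:step1}}
Let $u$ solve $(i\partial_t-H_0-W)u=wg$ on $I=[0,L]$. Since $|W|\lesssim w\chi$, Lemma \ref{lem:free} gives
\begin{equation}\label{eq:finite}
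\|u\|_{\cX(I)}\lesssim\|u(0)\|+\|g\|_I+\|\chi u\|_I<\infty .
\end{equation}
Let $\eta(t)=\min(t,1,L-t)_+$, and apply \eqref{eq:obs} to $\eta u$, for which $f=\eta wg+i\eta'u$. On $I$, both $1-\eta$ and $\eta'$ vanish outside a set of length at most $2$. Thus
\[
\|\chi u\|_I\leq\epsilon\|u\|_{\cX(I)}+C'_\epsilon\Big(\sup_I\|u(t)\|+\|g\|_I+\|\rho u\|_I\Big).
\]
Inserting this in \eqref{eq:finite} with $\epsilon$ small, we obtain
\begin{equation}\label{eq:general}
\|u\|_{\cX(I)}\lesssim\sup_I\|u(t)\|+\|g\|_I+\|\rho u\|_I .
\end{equation}
For $W=V$ and $g=0$, this gives \eqref{eq:undamped}.

For $W=\tV$ we argue as in the proof of the damped Strichartz estimates in \cite{FZ}. The mass identity gives
\[
\sup_I\|u(t)\|^2+\|\sigma u\|_I^2\lesssim\|u(0)\|^2+\|g\|_I\|wu\|_I .
\]
Since $\rho\lesssim|\sigma|$, \eqref{eq:general} becomes
\[
\|u\|_{\cX(I)}\lesssim\|u(0)\|+\|g\|_I+\|g\|_I^{1/2}\|u\|_{\cX(I)}^{1/2},
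\]
and \eqref{eq:damped} follows. \qed

\section{Proof of Lemma \ref{lem:extremal}, Lemma \ref{lem:kick}}\label{sec:step2}
Let $\cR$ be the closed subspace of all $\phi\in\HH$ such that $w_aF_a\phi=0$ for every $a$. By Lemma \ref{lem:commute}, it is preserved by $\sigma_k$ and by operators acting on the values.

\begin{lemma}\label{lem:T}
The operators $T$ and $E_L$ are translation continuous, and they map $\HH$ into $\cR$.
\end{lemma}
\begin{proof}
By (A1) and $s<\mu$, as $y\to0$ we have, uniformly in $x$,
\[
|\sigma(x+y)-\sigma(x)|\leq o(1)w(x),\qquad|\tV(x+y)-\tV(x)|\leq o(1)w(x)^2 .
\]
Let $u=D(t)\psi$ and $v=\tau_yu-D(t)\tau_y\psi$. Then $v(0)=0$ and
\[
(i\partial_t-H_0-\tV)v=(\tV(\cdot+y)-\tV)\tau_yu .
\]
Duhamel's formula gives $\|v(t)\|\leq o(1)t\|\psi\|$, so $E_L$ is translation continuous. By \eqref{eq:damped}, $\|w\tau_yu\|_{\R_+}\lesssim\|\psi\|$ for $|y|\leq1$. A second use of \eqref{eq:damped} gives $\|wv\|_{\R_+}\leq o(1)\|\psi\|$. Since
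\[
\tau_yT\psi-T\tau_y\psi=(\sigma(\cdot+y)-\sigma)\tau_yu+\sigma v,
\]
$T$ is translation continuous as well.

Let $A_a\psi=(w_aD(t)\psi)_{t\geq0}$. By \eqref{eq:damped} and \eqref{eq:comm}, $A_a$ is bounded and $\|(1-\theta^a_K)A_a\|\to0$. Hence $F_aA_a=0$ on $\HH$. It follows that $w_aF_aT=\sigma F_aA_a=0$ and $w_aF_aE_L=\one_{[0,L]}F_aA_a=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extremal}]
\emph{The trapped states.} Let $Q_n=(T^n)^*T^n$. These are operators on $L^2(X)$, with $Q_0=1$ and
\[
Q_{n+1}=\sum_k\int_0^\infty D(t)^*\sigma_kQ_n\sigma_kD(t)\,dt .
\]
They are nonnegative and decrease with $n$. Put
\[
P=\sum_{n\geq1}2^{-n}(1-Q_n),\qquad0\leq P\leq1 .
\]
Since $\|Q_n\|=1$ for all $n$, the bottom of the spectrum of $P$ is $0$. Split the last integral at time $L$, subtract it from \eqref{eq:diss}, and sum in $n$. This gives
\begin{equation}\label{eq:P}
P=D(L)^*PD(L)+\frac12\sum_k\int_0^LD(t)^*\sigma_kP\sigma_kD(t)\,dt .
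\end{equation}
In particular, $T^*PT\leq2P$ and $E_L^*PE_L\leq LP$.

Let $\cN$ be the kernel of $P$ in $\HH$. Then $T$, $E_L$ and operators acting on the values map $\cN$ into $\cN$. Since $0\leq1-T^*T\leq2P$, we also have $T^*T\phi=\phi$ for $\phi\in\cN$.

\smallskip
\emph{Multiplication by $\sigma_k$.} We show that
\begin{equation}\label{eq:sigmaN}
\sigma_k(\cN\cap\cR)\subset\cN\cap\cR .
\end{equation}
Let $\phi\in\cN\cap\cR$, and define
\[
C_h\psi=h^{-1/2}\big(\sigma_kD(t)\psi-D(t)\sigma_k\psi\big)_{0\leq t\leq h}.
\]
By \eqref{eq:P}, $P\leq D(t)^*PD(t)+Ct$. Averaging over $0\leq t\leq h$, we get
\[
\|P^{1/2}\sigma_k\phi\|^2\leq\frac2h\|P^{1/2}T\phi\|^2+2\|C_h\phi\|^2+Ch=2\|C_h\phi\|^2+Ch .
\]
So \eqref{eq:sigmaN} follows if $C_h\phi\to0$ in norm as $h\to0$.

To check this, we may replace $D(t)$ by $e^{-itH_0}$, since their difference has norm $O(t)$. We may then replace $\sigma_k$ by one term $\sigma_{k,a}$, and split $\phi=F_a\phi+S_a\phi$. The fast part contributes nothing. Indeed, $\sigma_{k,a}F_a\phi=0$ because $\phi\in\cR$, and the operator $\psi\mapsto(\sigma_{k,a}e^{-itH_0}\psi)_{0\leq t\leq h}$ vanishes on the range of $F_a$ by \eqref{eq:kato}. For the slow part, note that
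\[
\big\|[\sigma_{k,a},e^{-itH_0}]\psi\big\|=\big\|[\sigma_{k,a},e^{-it|p^a|^2/2}-1]\psi\big\| .
\]
Both $S_a\phi$ and $\sigma_{k,a}S_a\phi$ lie in the range of $S_a$. For $\xi=[\xi_j]$ in this range,
\[
\Lim_j\sup_{0\leq t\leq h}\|(e^{-it|p^a|^2/2}-1)\xi_j\|\leq hK^2\|\xi\|+2\|\one_{|p^a|>K}\xi\|,
\]
which tends to zero if we let $h\to0$ and then $K\to\infty$. This proves \eqref{eq:sigmaN}.

\smallskip
\emph{The maximizers.} Let $Z_K=\sum_a\one_{|p^a|>K}$ and $Z=\sum_aF_a$, so that $Z_K$ decreases strongly to $Z$ on $\HH$. Define
\[
\nu_K=\sup\big\{\langle\psi,Z_K\psi\rangle:\ \psi\in L^2(X;\cK),\ \|\psi\|=1,\ \langle\psi,P\psi\rangle\leq1/K\big\}.
\]
The set is not empty, and $\nu_K\in[0,|\cA|]$ is the same for all infinite dimensional separable $\cK$. As $K\to\infty$, $\nu_K$ decreases to a limit $\nu$. Applying the definition to representatives, we find
\begin{equation}\label{eq:nu}
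\langle\phi,Z_K\phi\rangle\leq\nu_K\|\phi\|^2,\qquad\phi\in\cN .
\end{equation}
Therefore the quadratic form $q(\phi)=\langle\phi,(\nu-Z)\phi\rangle$ is nonnegative on $\cN$, and
\[
\cM_0=\{\phi\in\cN:q(\phi)=0\}
\]
is a closed linear subspace. To see that it is not trivial, take unit vectors $\psi_j$ with $\langle\psi_j,P\psi_j\rangle\leq1/j$ and $\langle\psi_j,Z_j\psi_j\rangle\geq\nu-1/j$. Then $\phi=[\psi_j]$ lies in $\cN$, and $\langle\phi,Z_K\phi\rangle\geq\nu$ for every $K$. Hence $\phi\in\cM_0$.

We set $\cM=\cM_0\cap\cR$. Property (b) holds by definition. For $\phi\in\cM_0$, \eqref{eq:nu} gives
\[
\sum_a\|\one_{|p^a|>K}S_a\phi\|^2=\langle\phi,(Z_K-Z)\phi\rangle\leq(\nu_K-\nu)\|\phi\|^2,
\]
which is (c).

\smallskip
\emph{Invariance.} Let $\phi\in\cM_0$. Suppose that $A_1,A_2$ are translation continuous, that $A_1\phi,A_2\phi\in\cN$, and that $(A_1^*A_1+A_2^*A_2)\phi=c\phi$ with $c\geq0$. By Lemma \ref{lem:commute},
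\[
q(A_1\phi)+q(A_2\phi)=c\,q(\phi)=0 .
\]
Both terms are nonnegative, so $A_1\phi\in\cM_0$. We use this with the following choices.
\begin{itemize}
\item $A_1=T$, $A_2=0$ and $c=1$.
\item $A_1=E_L$, $A_2=(L-t)_+^{1/2}T$ and $c=L$. The required identity is the integral of \eqref{eq:diss}.
\item $A_1=J$, $A_2=(\|J\|^2-J^*J)^{1/2}$ and $c=\|J\|^2$.
\item For $\phi\in\cM$, $A_1=e^{i\lambda\sigma_k}$, $A_2=0$ and $c=1$. Here $A_1\phi\in\cN\cap\cR$ by \eqref{eq:sigmaN} and the power series of the exponential.
\end{itemize}
Differentiating at $\lambda=0$ in the last case gives $\sigma_k\cM\subset\cM$. Together with Lemma \ref{lem:T}, this proves (a). Finally, $T$ maps $\cM_0$ isometrically into $\cM$, and all the spaces $\cK$ are isomorphic. So $\cM\neq\{0\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kick}]
By (c), for all $\xi\in\cM$ and $y\in X^a$,
\[
\|(\tau_y-1)S_a\xi\|\leq\inf_{K\geq1}(K|y|+2\delta_K)\,\|\xi\|,
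\]
and the infimum tends to zero with $y$. Fix $e\in X^a$ and take $y=e/\lambda$. Apply the bound to $\xi=\phi$ and to $\xi=e^{i\lambda\sigma_k}\phi$, which lies in $\cM$ by (a). For each $\lambda$, the operator $e^{i\lambda\sigma_k}$ commutes with $S_a$. So, as $\lambda\to\infty$,
\[
\tau_{e/\lambda}S_a\phi\to S_a\phi,\qquad e^{i\lambda(\sigma_k(x+e/\lambda)-\sigma_k(x))}\tau_{e/\lambda}S_a\phi\to S_a\phi .
\]
Since $\nabla\sigma_k$ is uniformly continuous, the exponential converges uniformly to $e^{ie\cdot\nabla\sigma_k}$. Hence $e^{ie\cdot\nabla\sigma_k}S_a\phi=S_a\phi$. Differentiating in $e$ at $0$, we get
\[
(e\cdot\nabla\sigma_k)S_a\phi=0,\qquad e\in X^a .
\]
The vector field $\nabla\sigma_{k,a}$ takes values in $X^a$, so $(\nabla\sigma_{k,a}\cdot\nabla\sigma_k)S_a\phi=0$. It is also $O(w_a)$, so $(\nabla\sigma_{k,a}\cdot\nabla\sigma_k)F_a\phi=0$ by (b). Adding these identities over $a$ and $k$ gives $|\nabla\sigma|^2\phi=0$. Pairing with $\phi$ finishes the proof.
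\end{proof}

\section{Proof of Lemma \ref{lem:gap} and the derivation of asymptotic completeness}\label{sec:step3}
\begin{proof}[Proof of Lemma \ref{lem:gap}]
Suppose that $\|T^n\|=1$ for all $n$, and let $\phi=[\phi_j]$ be a unit vector in $\cM$. We first show that its undamped evolution
\[
\Psi_L=\big[(e^{-itH}\phi_j)_{0\leq t\leq L}\big]
\]
belongs to $\cM$. Consider the Volterra operator
\[
\Gamma f(t)=\frac12\int_0^tD(t-r)|\sigma|^2f(r)\,dr,\qquad0\leq t\leq L .
\]
It can be written as $\Gamma=\frac12JE_L|\sigma|^2$, where $Jg(t)=\int_0^tg(t-r,r)\,dr$ is bounded from $L^2([0,L]^2;\cK)$ to $L^2([0,L];\cK)$. By Lemma \ref{lem:extremal}(a), $\Gamma$ preserves $\cM$. Duhamel's formula gives $\Psi_L=\sum_{n\geq0}\Gamma^nE_L\phi$, and $\|\Gamma^n\|\leq(CL)^n/n!$. Thus $\Psi_L\in\cM$.

Lemma \ref{lem:kick} now gives $\rho\Psi_L=0$. By \eqref{eq:undamped},
\begin{equation}\label{eq:leave}
\Lim_j\|we^{-itH}\phi_j\|_{[0,L]}\lesssim1,\quad\text{uniformly in }L .
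\end{equation}

Put $\xi_j=L^{-1/2}(e^{-irH}\phi_j)_{0\leq r\leq L}$, so that $\xi=[\xi_j]$ is a unit vector in $\cM$, and let $v_j(t)=D(t)\xi_j$. For any $\psi$,
\[
D(t)\psi=e^{-itH}\psi-\frac12\int_0^tD(t-r)|\sigma|^2e^{-irH}\psi\,dr,
\]
and so $\|wD(t)\psi\|_{[0,1]}\lesssim\|we^{-itH}\psi\|_{[0,1]}$. Using \eqref{eq:leave} on $[0,L+1]$, we obtain
\begin{equation}\label{eq:layer}
\Lim_j\|wv_j\|_{[0,1]}\lesssim L^{-1/2}.
\end{equation}
Since $T\xi\in\cM$, Lemma \ref{lem:kick} also gives
\begin{equation}\label{eq:unseen}
\Lim_j\|\rho v_j\|_{\R_+}=\big\||\nabla\sigma|T\xi\big\|=0 .
\end{equation}
Apply \eqref{eq:obs} with $W=\tV$ to $\min(t,1)e^{-\gamma t}v_j(t)$, extended by zero to $t<0$, and let $\gamma\to0$. By \eqref{eq:damped}, $\|v_j\|_{\cX(\R_+)}\lesssim\|\xi_j\|$. Therefore
\[
\|\chi v_j\|_{\R_+}\lesssim\epsilon\|\xi_j\|+(1+C_\epsilon)\big(\|\rho v_j\|_{\R_+}+\|wv_j\|_{[0,1]}\big).
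\]
As $T$ is isometric on $\cM$ and $|\sigma|\lesssim\chi$, \eqref{eq:layer} and \eqref{eq:unseen} yield
\[
1=\|T\xi\|\lesssim\epsilon+(1+C_\epsilon)L^{-1/2}.
\]
The implicit constant is independent of $\epsilon$ and $L$. Taking $\epsilon$ small and then $L$ large gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gap}, $\|T^n\|$ decays geometrically. The It\^o isometry, \eqref{eq:damped} and \eqref{eq:powers} give
\[
\E\|wu_{n+1}\|_{\R_+}^2=\sum_k\E\int_0^\infty\|wD(\cdot)\sigma_ku_n(r)\|_{\R_+}^2\,dr\lesssim\|T^{n+1}\psi\|^2 .
\]
Also $\|wu_0\|_{\R_+}\lesssim\|\psi\|$. Summing the series \eqref{eq:chaos} proves \eqref{eq:bound}.

For the scattering statement we return to the free propagator and write
\[
e^{itH_0}u(t)=\psi-i\int_0^te^{irH_0}\tV u(r)\,dr-i\sum_k\int_0^te^{irH_0}\sigma_ku(r)\,dB_r^k .
\]
By the dual form of \eqref{eq:kato}, the first integral, taken over an interval $I$, has norm $\lesssim\|wu\|_I$. By \eqref{eq:bound}, it converges almost surely. The stochastic integrals are $L^2(X)$-valued martingales, bounded in mean square by \eqref{eq:bound}, so they also converge almost surely. We apply this to a countable dense set of $\psi$. Since the operators $e^{itH_0}U(t)$ are isometries, almost surely they converge strongly to an isometry $\Omega$.

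Next we show that $\Omega$ is onto. Fix $\phi\in L^2(X)$ and $r\geq0$, and write $\phi_t=e^{-itH_0}\phi$. By Lemma \ref{lem:unitary}, the random vector $\psi_r=U(r)^*\phi_r$ satisfies $U(t)\psi_r=U(t,r)\phi_r$ for $t\geq r$. Since $U(t,r)$ is an isometry with mean $D(t-r)$,
\begin{align*}
\E\|U(t)\psi_r-\phi_t\|^2&=2\operatorname{Re}\langle\phi_t,\phi_t-D(t-r)\phi_r\rangle\\
&\leq2\int_r^t|\langle\phi_{t'},\tV D(t'-r)\phi_r\rangle|\,dt'\lesssim\|\phi\|\,\|w\phi_{\cdot}\|_{[r,\infty)},
\end{align*}
where the last step uses \eqref{eq:damped}. Let $t\to\infty$ and then $r\to\infty$. By \eqref{eq:kato}, $\E\|\Omega\psi_r-\phi\|^2\to0$. The range of $\Omega$ is closed, so it contains $\phi$ almost surely. Using a countable dense set of $\phi$, we conclude that $\Omega$ is almost surely unitary. The contractions $U(t)^*e^{-itH_0}$ converge weakly to the isometry $\Omega^*$, and hence strongly. This proves \eqref{eq:wave}.

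Finally, let $\psi\in H^1$. The space $H^1$ is the form domain of $H$, and multiplication by $\sigma_k$ is bounded on it, so the equation can be solved in $H^1$. We have the identity of quadratic forms
\[
\langle\sigma_ku,H\sigma_ku\rangle-\operatorname{Re}\langle\sigma_k^2u,Hu\rangle=\tfrac12\big\||\nabla\sigma_k|u\big\|^2 .
\]
It\^o's formula, applied to $e^{itH}u(t)$ in $H^1$, therefore gives
\[
\E\langle u(t),Hu(t)\rangle=\langle\psi,H\psi\rangle+\frac12\E\big\||\nabla\sigma|u\big\|_{[0,t]}^2 .
\]
Since $|\nabla\sigma|\lesssim w$, \eqref{eq:energy} follows from \eqref{eq:bound}.
\end{proof}

\end{document}
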